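\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\strong}[1]{\textbf{\textup{#1}}}
\newcommand{\inftyone}{\ensuremath{(\infty,1)}}
\newcommand{\blank}{\mathord{-}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\SSh}{\mathbf{SSh}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\check{H}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{The shape category does not have products}
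\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Neither the shape category nor the strong shape category of topological spaces has binary products.
In fact, a convergent sequence and a countable wedge of circles have no product in either category, and the Hawaiian earring may replace the sequence.
This also answers Kodama's question about movable compacta.
We test the universal property against a cone whose vertex is given a second, putative, neighbourhood filter.
The same device realises the suspension of every pro-space as the strong shape of a topological space.
\end{abstract}

\maketitle

\section*{Introduction}

Shape theory studies an arbitrary topological space through its maps to polyhedra.
For spaces $U$ and $V$, let $\Map(U,V)$ be the Kan complex whose $n$-simplices are the continuous maps $|\Delta^n| \times U \to V$, and let $[U,V]$ be its set of components.
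Let $\Spc$ be the resulting \inftyone-category of spaces with the homotopy type of a CW complex.
A \strong{shape morphism} $W \to Y$ is a natural transformation $[Y,\blank] \to [W,\blank]$ of functors on $\Ho(\Spc)$ \cite{Mardesic:1973}.
A \strong{strong shape morphism} $W \to Y$ is a homotopy class of natural transformations $\Map(Y,\blank) \to \Map(W,\blank)$ of functors $\Spc \to \Spc$; see \cite{Batanin:1997,Guenther:1992} for this description and \cite{Mardesic:2000} for the general theory.
We obtain categories $\SSh$ and $\Sh$, whose objects are all topological spaces, and functors:
\[
\Ho(\Top) \to \SSh \to \Sh
\]

The first of these categories has products, and Low \cite{Low:2026} recently proved that it is cartesian closed.
For the other two, even the existence of products is an old problem.
Keesling \cite{Keesling:1975} showed that $X \times Y$ is a product in $\Sh$ when $X$ and $Y$ are compact Hausdorff, but not for all $X$ and $Y$.
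Kodama \cite{Kodama:1977} showed that it is a product when $X$ is a fundamental absolute neighbourhood retract (FANR) and $Y$ is paracompact.
Dydak and Mardešić \cite{DM:2005} showed that it is not a product when $X$ is the dyadic solenoid, which is not movable, and $Y$ is a countable wedge of circles.
For $\SSh$, Mardešić \cite{Mardesic:2004} obtained positive results, including the case of two compact Hausdorff spaces.
The counterexamples only rule out one candidate for the product, and to our knowledge the following questions have remained open.
\begin{enumerate}
\item Do any two spaces have a product in $\Sh$ (see \cite{DM:2005}), or in $\SSh$?
\item Is $X \times Y$ a product in $\Sh$ when $X$ is a movable metrisable compactum and $Y$ is metrisable? This is Kodama's question \cite{Kodama:1977}.
\item Is $X \times Y$ a product in $\SSh$ when $X$ is compact Hausdorff and $Y$ is a polyhedron? This question is due to Mardešić.
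\end{enumerate}

We will see that the answer is \emph{no} in every case.
Let $P$ be a wedge of countably infinitely many circles.
If $X$ is a convergent sequence, the Cantor set, or the Hawaiian earring, then \emph{no space at all} is a product of $X$ and $P$ in $\Sh$ or in $\SSh$ (theorem~\ref{thm:main}).
In $\SSh$, the same holds for every continuum $X$ that has a Čech cohomology group which is not finitely generated (theorem~\ref{thm:continua}).

The difficulty is to find spaces against which the universal property fails.
We take the idea from Low's construction of exponential objects, in which a point $s$ is accompanied by further points $(s,\Phi)$, where $\Phi$ is a putative neighbourhood filter of $s$.
Let $W$ be the cone on a countable discrete set, and add one such companion to its vertex, using a filter along which the free ends of the cone converge.
This space is not $T_1$-separated.
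A map from $W$ to a polyhedron turns all but finitely many edges into nearly closed paths, and a homotopy can unwind any finite number of them.
Thus, polyhedra see $W$ as the \emph{germ} of a sequence of circles.

Now suppose $x_n \to x_0$ in $X$.
We can send the $n$-th circle around the $n$-th circle of $P$, either in $\{x_n\} \times P$ or in $\{x_0\} \times P$.
This gives two morphisms $W \to X \times P$ with the same projections.
When each $x_n$ lies outside the component of $x_0$, an infinite sum of cup products tells them apart.
The sum is locally finite, so it can be formed on \emph{any} candidate for the product, and this is why none succeeds.

\subsection*{Acknowledgements}

The use of points equipped with putative neighbourhood filters is borrowed from \cite{Low:2026}, although adjoining a single limit point along a filter is a classical operation.
For towers, theorem~\ref{thm:suspension} is close to the familiar use of telescopes and their ends \cite{EH:1976}, and Mardešić \cite{Mardesic:1996} realised particular uncountable systems by related constructions.
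The choice of $P$, and the strategy of attacking the uniqueness half of the universal property, follow \cite{DM:2005}.

\section{The shape of a filter}

We recall some standard facts from \cite{Guenther:1992,Mardesic:2000}.
For $K$ in $\Spc$, morphisms $Y \to K$ in either $\Sh$ or $\SSh$ are just homotopy classes of maps, by the Yoneda lemma.
Every space $Y$ has a strong polyhedral expansion, so $\Map(Y,\blank)$ is a small filtered colimit of corepresentable functors.
It therefore defines a pro-space $\Pi Y$.
Writing $\Hom$ for mapping spaces in the \inftyone-category $\Pro(\Spc)$, we have:
\[
\SSh(W,Y) = \pi_0 \Hom(\Pi W, \Pi Y)
\]
A compact Hausdorff space $X$ is the limit of an inverse system of finite polyhedra $X_\lambda$, and any such system represents $\Pi X$.

Let $Q$ be a topological space and let $\Phi$ be a filter on its set of points; we allow $\emptyset \in \Phi$.
The \strong{filter extension} $Q_\Phi$ is the set $Q \amalg \{\infty\}$ with the following open subsets: the open subsets $O \subseteq Q$, and the sets $O \cup \{\infty\}$ where $O$ is open in $Q$ and $O \in \Phi$.
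A map out of $Q_\Phi$ is continuous if and only if it is continuous on $Q$ and the image of $\Phi$ converges to the image of $\infty$.
If a point $v$ belongs to every member of $\Phi$, then $\infty$ lies in the closure of $v$ and plays the role of Low's point $(v,\Phi)$.

For $U \subseteq Q$, write $Q/U$ for the quotient of the disjoint union $Q \amalg \{\infty\}$ in which $U \cup \{\infty\}$ is collapsed to a point.
If $U \in \Phi$, then the evident map $Q_\Phi \to Q/U$ is continuous, and hence is also a quotient map.

\begin{lemma}
\label{lem:filter}
For all $K$ in $\Spc$, the following natural map is a weak homotopy equivalence:
\[
\colim_{U \in \Phi} \Map(Q/U, K) \to \Map(Q_\Phi, K)
\]
\end{lemma}
\begin{proof}
Both sides are simplicial functors of $K$.
Every $K$ in $\Spc$ is homotopy equivalent to a metrisable absolute neighbourhood retract, and the latter is a retract of an open subset of a normed vector space.
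We may therefore assume that $K$ is itself such an open subset.

Products with $|\Delta^n|$ preserve quotient maps.
Hence, the left hand side is the Kan subcomplex $A \subseteq \Map(Q_\Phi,K)$ consisting of those $\phi : |\Delta^n| \times Q_\Phi \to K$ for which there is $U \in \Phi$ with $\phi(t,x) = \phi(t,\infty)$ for all $t$ and all $x \in U$.
It suffices to deform any simplex $\phi$ with boundary in $A$ into $A$, keeping the boundary in $A$ throughout.

By compactness, there is $\varepsilon > 0$ such that $K$ contains the open ball of radius $2\varepsilon$ about $\phi(t,\infty)$ for every $t$.
Choose a continuous map $\chi : [0,\infty) \to [0,1]$ that is $1$ on $[0,\varepsilon]$ and $0$ on $[2\varepsilon,\infty)$.
Put $d(t,x) = \phi(t,x) - \phi(t,\infty)$ and, for $0 \le s \le 1$, define:
\[
\phi_s(t,x) = \phi(t,x) - s \, \chi(\| d(t,x) \|) \, d(t,x)
\]
This is a continuous homotopy in $K$ starting at $\phi$.
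It is stationary wherever $d$ vanishes, so the boundary stays in $A$.
Finally, $d$ vanishes on $|\Delta^n| \times \{\infty\}$, so the tube lemma gives $U \in \Phi$ with $\|d\| < \varepsilon$ on $|\Delta^n| \times U$.
There we have $\phi_1(t,x) = \phi_1(t,\infty)$, so $\phi_1$ is in $A$.
\end{proof}

Of course, $U$ may be restricted to a base of $\Phi$.
The lemma says that a single extra point turns the whole inverse system $(Q/U)$ into a space.
Such systems are very general.
Write $\Sigma \mathbf{T}$ for the unreduced suspension of a pro-space $\mathbf{T}$, that is, the pushout of $1 \leftarrow \mathbf{T} \to 1$ in $\Pro(\Spc)$; it may be computed levelwise.

\begin{theorem}
\label{thm:suspension}
For every pro-space $\mathbf{T}$, there is a topological space $W$ with $\Pi W \simeq \Sigma \mathbf{T}$.
\end{theorem}
\begin{proof}
Represent $\mathbf{T}$ by a strictly commuting inverse system of simplicial sets $T_\lambda$ over a directed set \cite[Propositions~4.2.4.4 and~5.3.1.16]{Lurie:2009}.
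Let $H$ be the geometric realisation of its Bousfield--Kan homotopy colimit, and let $H_\lambda \subseteq H$ be the subcomplex corresponding to the indices $\mu \ge \lambda$.
Among these indices $\lambda$ is terminal, so the canonical map $H_\lambda \to |T_\lambda|$ is a homotopy equivalence.
These maps carry the inclusions $H_\mu \subseteq H_\lambda$ to the bonding maps, so $(H_\lambda)$ also represents $\mathbf{T}$.

Let $Q$ be the cone $CH$, and let $\Phi$ be the filter generated by the subsets $H_\lambda$ of its base.
Since $CH_\lambda$ and $CH$ are contractible CW complexes, the inclusions
\[
\Sigma H_\lambda = CH_\lambda / H_\lambda \to Q / H_\lambda
\]
are homotopy equivalences, and they commute with the bonding maps.
By lemma~\ref{lem:filter}, we may take $W = Q_\Phi$.
\end{proof}

\section{The missing product}

Write $\cH^q(Y) = [Y, K(\ZZ,q)]$.
For compact Hausdorff spaces, this is integral Čech cohomology.
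Shape morphisms act on these groups and preserve cup products, because sums and cup products are induced by maps in $\Spc$.
Let $I = [0,1]$, let $S^1 = I/\partial I$ with base point $\ast$, and let $e \in H^1(S^1)$ be a generator.
The splitting of the free loop space of $K(\ZZ,q+1)$ shows that every class in $\cH^{q+1}(Y \times S^1)$ is uniquely of the form $b \times 1 + a \times e$.

From now on, $P = \bigvee_{n \ge 1} S^1$ has the CW topology and base point $p_0$.
Let $\ell_n : S^1 \to P$ be the inclusion of the $n$-th circle, and let $e_n \in H^1(P)$ be the pullback of $e$ along the projection onto that circle.
Let $X$ be a compact Hausdorff space and put:
\[
j_n = {\id_X} \times \ell_n : X \times S^1 \to X \times P
\]

We begin with the infinite sums.
A shape morphism need not respect them, so some care is required.

\begin{lemma}
\label{lem:sum}
Let $\alpha : Z \to X$, $\beta : Z \to P$, and $r : X \times P \to Z$ be shape morphisms with $\alpha r = \pr_X$ and $\beta r = \pr_P$.
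For every sequence of classes $a_n \in \cH^q(X)$, there is $\omega \in \cH^{q+1}(Z)$ such that, for all $n$:
\[
j_n^* r^* \omega = a_n \times e
\]
\end{lemma}
\begin{proof}
Let $K$ and $K'$ be CW complexes of type $K(\ZZ,q)$ and $K(\ZZ,q+1)$, with fundamental classes $\iota$ and $\iota'$.
Choose $\mu : K \times S^1 \to K'$ representing $\iota \times e$ and sending $K \times \{\ast\}$ to the base point.
Let $L = \bigvee_{n \ge 1} K'$, with projections $\pi_n : L \to K'$ and folding map $\nabla : L \to K'$.

Represent $\beta$ by a continuous map $b : Z \to P$, and represent $\alpha^* a_n$ by a continuous map $u_n : Z \to K$.
Let $\rho : S^1 \to S^1$ be a map of degree one that sends the complement of the open middle third to $\ast$.
Define $g : Z \to L$ as follows.
If $b(z) = \ell_n(t)$ with $t \ne \ast$, then $g(z)$ is the point $\mu(u_n(z), \rho(t))$ of the $n$-th summand; if $b(z) = p_0$, then $g(z)$ is the base point.
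This is continuous on the preimage of each open edge of $P$, and it is constant on the preimage of the complement of the closed middle thirds.
These open sets cover $Z$, so $g$ is continuous.
By construction:
\[
g^* \pi_m^* \iota' = \alpha^* a_m \smile \beta^* e_m
\]

Put $\omega = g^* \nabla^* \iota'$ and fix $n$.
The shape morphism $g r j_n : X \times S^1 \to L$ is represented by a continuous map, because $L$ is a CW complex.
Its image is compact, so it lies in the first $k$ summands for some $k \ge n$.
On this finite wedge, $\nabla^* \iota'$ is the sum of the classes $\pi_m^* \iota'$ for $m \le k$.
Hence:
\[
j_n^* r^* \omega
= \sum_{m \le k} j_n^* r^* (\alpha^* a_m \smile \beta^* e_m)
= \sum_{m \le k} j_n^* (a_m \times e_m)
= a_n \times e
\qedhere
\]
\end{proof}

Next, we construct the test space.
Say that non-empty closed subsets $N_1, N_2, \ldots$ of $X$ \strong{converge} to $x_0 \in X$ if each neighbourhood of $x_0$ contains all but finitely many of them.

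\begin{lemma}
\label{lem:test}
Suppose $N_1, N_2, \ldots$ converge to $x_0$.
There are a space $W$ and strong shape morphisms $F, F_0 : W \to X \times P$ with the following properties.
\begin{enumerate}
\item We have $\pr_X F = \pr_X F_0$ and $\pr_P F = \pr_P F_0$ in $\SSh$.
\item Suppose $\theta \in \cH^{q+1}(X \times P)$ satisfies $F^* \theta = F_0^* \theta$.
Then, for all sufficiently large $n$, the two maps $N_n \times S^1 \to X \times P$ given by $(x,t) \mapsto (x, \ell_n(t))$ and $(x,t) \mapsto (x_0, \ell_n(t))$ pull $\theta$ back to the same class.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N = \coprod_{n} N_n$, and write $N_{\ge m}$ and $N_{<m}$ for the evident subspaces.
We use three filter extensions:
\begin{itemize}
\item $N_\Theta$, where $\Theta$ is generated by the sets $N_{\ge m}$;
\item $M_\Psi$, where $M = N \times S^1$ and $\Psi$ is generated by the sets $E_m = N_{\ge m} \times \{\ast\}$;
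\item $W = Q_\Phi$, where $Q$ is the cone $(N \times I)/(N \times \{0\})$ with vertex $v$, and $\Phi$ is generated by the sets $D_m = \{v\} \cup (N_{\ge m} \times \{1\})$.
\end{itemize}
Let $V_m = (N_{\ge m} \times S^1)/E_m$.
Then:
\[
M/E_m = V_m \amalg (N_{<m} \times S^1)
\qquad\qquad
Q/D_m = V_m \vee C N_{<m}
\]
The inclusions of $V_m$ into these two spaces commute with the bonding maps, where the bonding map $V_{m+1} \to V_m$ is the inclusion.
Moreover, $V_m$ is a deformation retract of $Q/D_m$, since the cone contracts to its vertex.
By lemma~\ref{lem:filter}, we obtain a zigzag of natural transformations of functors on $\Spc$:
\begin{align*}
\Map(M_\Psi, \blank)
& \xleftarrow{\ \simeq\ } \colim_m \Map(M/E_m, \blank)
\longrightarrow \colim_m \Map(V_m, \blank) \\
& \xleftarrow{\ \simeq\ } \colim_m \Map(Q/D_m, \blank)
\xrightarrow{\ \simeq\ } \Map(W, \blank)
\end{align*}
This defines a strong shape morphism $\kappa : W \to M_\Psi$.

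Define $f, f_0 : M_\Psi \to X \times P$ by sending $\infty$ to $(x_0,p_0)$ and, for $x \in N_n$, putting:
\[
f(x,t) = (x, \ell_n(t))
\qquad\qquad
f_0(x,t) = (x_0, \ell_n(t))
\]
Both are continuous, because the sets $N_n \times \{p_0\}$ converge to $(x_0,p_0)$.
Let $F = f \kappa$ and $F_0 = f_0 \kappa$.

For (1), note first that $\pr_P f = \pr_P f_0$ as maps.
Let $h : N_\Theta \to X$ be the continuous map that includes each $N_n$ and sends $\infty$ to $x_0$.
Let $g : M_\Psi \to N_\Theta$ be the projection, extended by $\infty \mapsto \infty$, and let $g_0 : M_\Psi \to N_\Theta$ be constant at $\infty$.
Then $\pr_X f = h g$ and $\pr_X f_0 = h g_0$.
The maps $g$ and $g_0$ descend to maps of inverse systems $M/E_m \to N/N_{\ge m}$, and these \emph{coincide} on $V_m$, where both are constant at the collapsed point.
So $g \kappa$ and $g_0 \kappa$ become the same natural transformation after composing with the equivalence
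\[
\colim_m \Map(N/N_{\ge m}, \blank) \to \Map(N_\Theta, \blank)
\]
of lemma~\ref{lem:filter}.
Thus $g \kappa = g_0 \kappa$ in $\SSh$, and $\pr_X F = \pr_X F_0$.

For (2), lemma~\ref{lem:filter} shows that $f^* \theta$ and $f_0^* \theta$ come from classes $\eta$ and $\eta_0$ on $M/E_m$ for some $m$.
The zigzag identifies $\cH^{q+1}(W)$ with $\colim_m \cH^{q+1}(V_m)$, and identifies $F^* \theta$ and $F_0^* \theta$ with the restrictions of $\eta$ and $\eta_0$.
After increasing $m$, we may therefore assume that $\eta$ and $\eta_0$ agree on $V_m$.
For $n \ge m$, the map $N_n \times S^1 \to M/E_m$ factors through $V_m$.
Hence $f^* \theta$ and $f_0^* \theta$ agree on $N_n \times S^1$, which is the claim.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $X$ be a compact Hausdorff space.
Suppose there are closed subsets $N_n$ converging to a point $x_0$, an integer $q \ge 0$, and classes $a_n \in \cH^q(X)$ such that each $a_n$ vanishes on $\{x_0\}$ but not on $N_n$.
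Then $X$ and $P$ have no product in $\Sh$, and no product in $\SSh$.

In particular, this applies to every metrisable compactum with infinitely many components, and to the Hawaiian earring.
\end{theorem}
\begin{proof}
Work in either category, and suppose $Z$ is a product, with projections $\alpha : Z \to X$ and $\beta : Z \to P$.
Let $r : X \times P \to Z$ be the morphism with $\alpha r = \pr_X$ and $\beta r = \pr_P$.
Lemma~\ref{lem:sum}, applied to the underlying shape morphisms, gives a class $\omega$ such that $\theta = r^* \omega$ satisfies $j_n^* \theta = a_n \times e$ for all $n$.

Take $F$ and $F_0$ as in lemma~\ref{lem:test}.
By part (1), $rF$ and $rF_0$ have the same composites with $\alpha$ and with $\beta$, so they are equal.
Hence $F^* \theta = F_0^* \theta$.
But the two classes in part (2) are $(a_n|_{N_n}) \times e \ne 0$ and $0$, for every $n$.
This is a contradiction.

If $X$ is metrisable with infinitely many components, choose points $x_n$ in distinct components, converging to some $x_0$ and lying outside the component of $x_0$.
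Take $N_n = \{x_n\}$, and let $a_n \in \cH^0(X)$ be the indicator function of a clopen set containing $x_n$ but not $x_0$.
If $X$ is the Hawaiian earring, let $N_n$ be the $n$-th circle, and let $a_n \in \cH^1(X)$ be the pullback of a generator along the retraction onto $N_n$.
\end{proof}

The convergent sequence and the Hawaiian earring are movable, as are all plane compacta.
Also, $P$ is homotopy equivalent to a locally finite graph, namely a ray with a circle attached at each integer, and this graph is a metrisable polyhedron.
So the theorem answers all three questions in the introduction.

\begin{remark}
The conclusion does not depend on admitting badly separated spaces.
Suppose $X$ is metrisable, and let $W'$ be the filter extension of $N \times (0,1]$ for the filter generated by the following sets, where $m \ge 3$:
\[
D'_m = \bigl(N \times (0, \tfrac{1}{m}]\bigr) \cup \bigl(N_{\ge m} \times [1 - \tfrac{1}{m}, 1]\bigr)
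\]
These sets are closed, their intersection is empty, and each contains the next in its interior.
So $W'$ is regular, Hausdorff, and second countable.
The maps $Q/D_m \to (N \times (0,1])/D'_m$ that collapse the collars are compatible homotopy equivalences, so $\Pi W' \simeq \Pi W$ by lemma~\ref{lem:filter}.
We only used the universal property against $X \times P$ and $W$.
Therefore, no full subcategory of $\Sh$ or $\SSh$ that contains all separable metrisable spaces has binary products.
\end{remark}

\begin{remark}
Let $X$ be the Hawaiian earring.
The pro-space $\Pi X \times P$ is a tower of connected polyhedra, and it is not $\Pi Z$ for any space $Z$, since such a $Z$ would be a product in $\SSh$.
Thus, the suspension cannot be omitted from theorem~\ref{thm:suspension}.
\end{remark}

\section{The homotopy-coherent obstruction}

Some continua, such as solenoids, have no small subsets that carry cohomology.
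In $\SSh$ we can dispense with such subsets, because theorem~\ref{thm:suspension} supplies enough test spaces to recover the loop space of a pro-space.

We use the following form of the Whitehead theorem \cite[Theorem~4.3 and Corollary~4.4]{AM:1969}: if a morphism of inverse systems of pointed connected homotopy types induces isomorphisms of all homotopy pro-groups, then it induces isomorphisms in cohomology.
Here the cohomology of a system is the colimit of the cohomology of its terms.

\begin{lemma}
\label{lem:detect}
Let $Z$ be a non-empty space, let $\mathbf{Y}$ be a pro-space represented by a system of connected spaces $Y_\lambda$, and let $c : \Pi Z \to \mathbf{Y}$ be a morphism.
Suppose $\pi_0 \Hom(\Pi W, c)$ is a bijection for all topological spaces $W$.
Then $c$ induces isomorphisms $\colim_\lambda H^k(Y_\lambda) \to \cH^k(Z)$ for all $k$.
\end{lemma}
\begin{proof}
For a simplicial set $L$, form the following coend in $\Top$:
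\[
L \otimes W = \int^{[n]} L_n \cdot (|\Delta^n| \times W)
\]
We have $\Map(L \otimes W, K) \cong \Map(W,K)^L$, so $\Pi(L \otimes W)$ is the copower of $\Pi W$ by $L$.
The hypothesis for $L \otimes W$ therefore says that $\Hom(\Pi W, c)$ induces a bijection on homotopy classes of maps from $L$.
As $L$ is arbitrary, $\Hom(\Pi W, c)$ is an equivalence.
By theorem~\ref{thm:suspension}, so is $\Hom(\Sigma \mathbf{T}, c)$ for every pro-space $\mathbf{T}$, including the case $\Sigma \emptyset = 1 \amalg 1$.

Given two points $y, y' : 1 \to \mathbf{A}$ of a pro-space, write $\Path_{\mathbf{A}}(y,y')$ for their pullback in $\Pro(\Spc)$.
Then $\Hom(\mathbf{T}, \Path_{\mathbf{A}}(y,y'))$ is the fibre over $(y,y')$ of the map:
\[
\Hom(\Sigma \mathbf{T}, \mathbf{A}) \to \Hom(1 \amalg 1, \mathbf{A})
\]
By the Yoneda lemma, for all $z, z' \in Z$, the morphism $c$ induces an equivalence:
\[
\Path_{\Pi Z}(z,z') \to \Path_{\mathbf{Y}}(cz,cz')
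\]

The right hand side is a system of non-empty spaces, so it has no morphism to $\emptyset$.
A clopen subset of $Z$ separating $z$ from $z'$ would give such a morphism from the left hand side.
Hence $Z$ is connected.
Fix $z \in Z$, and represent $\Pi Z$ by a system of spaces $Z_\mu$, pointed using $z$.
Each map $Z \to \pi_0 Z_\mu$ is constant, so some later term of the system maps into the base component of $Z_\mu$.
We may thus replace every $Z_\mu$ by its base component.

Taking $z' = z$, we see that $c$ induces an equivalence of loop spaces, and so induces isomorphisms of all homotopy pro-groups.
The Whitehead theorem now gives the claim.
\end{proof}

\begin{theorem}
\label{thm:continua}
Let $X$ be a non-empty connected compact Hausdorff space.
If $X$ and $P$ have a product in $\SSh$, then $\cH^q(X)$ is finitely generated for every $q$.
\end{theorem}
\begin{proof}
Let $Z$ be a product, with $\alpha$, $\beta$, and $r$ as before.
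The existence of $r$ shows that $Z$ is non-empty.
Write $X$ as the limit of finite polyhedra $X_\lambda$ with projections $p_\lambda$.
Replacing $X_\lambda$ by the component that contains the image of $X$, we may assume each $X_\lambda$ is connected.
The product $\mathbf{Y} = \Pi X \times P$ in $\Pro(\Spc)$ is represented by the system $(X_\lambda \times P)$.
The universal property of $Z$ says precisely that $c = (\alpha,\beta) : \Pi Z \to \mathbf{Y}$ satisfies the hypothesis of lemma~\ref{lem:detect}.

Let $a_1, a_2, \ldots$ be any sequence in $\cH^q(X)$, and take $\omega$ as in lemma~\ref{lem:sum}.
By lemma~\ref{lem:detect}, $\omega$ comes from a class $\xi \in H^{q+1}(X_\lambda \times P)$ for some $\lambda$.
Then $r^* \omega = (p_\lambda \times \id_P)^* \xi$.
Write the restriction of $\xi$ along ${\id} \times \ell_n$ as $\xi'_n \times 1 + \xi_n \times e$, where $\xi_n \in H^q(X_\lambda)$.
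Comparing with $j_n^* r^* \omega = a_n \times e$, we get $a_n = p_\lambda^* \xi_n$ for all $n$.

So every sequence in $\cH^q(X)$ lies in a finitely generated subgroup.
In particular, there is no strictly increasing sequence of finitely generated subgroups, and $\cH^q(X)$ is finitely generated.
\end{proof}

For example, the dyadic solenoid has $\cH^1 \cong \ZZ[\frac{1}{2}]$, so it has no product with $P$ in $\SSh$.
In the simply connected case, the obstruction is the only one.

\begin{theorem}
Let $X$ be a finite-dimensional metrisable continuum with trivial fundamental pro-group.
Then $X$ and $P$ have a product in $\SSh$ if and only if $X$ has the shape of a finite polyhedron.
\end{theorem}
\begin{proof}
Geoghegan and Lacher \cite{GL:1976} proved that such a continuum has the shape of a finite polyhedron if its integral Čech cohomology is finitely generated.
So necessity follows from theorem~\ref{thm:continua}.

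Conversely, metrisable compacta of the same shape have the same strong shape \cite{EH:1976,Mardesic:2000}, so we may replace $X$ by a finite polyhedron $L$.
Strong shape morphisms into $L$, $P$, and $L \times P$ are homotopy classes of maps, and hence $L \times P$ is a product.
\end{proof}

\begin{remark}
The proof of lemma~\ref{lem:detect} uses mapping spaces, which are not available in $\Sh$.
We have not determined whether theorem~\ref{thm:continua} holds in $\Sh$ for continua outside the scope of theorem~\ref{thm:main}.
\end{remark}

\end{document}
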